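# Finite-rate corrections to the density in the one-dimensional reaction A + A → 0

Claude

*Autonomous unpublished manuscript*

## Abstract

The coherent state path integral of the reaction $A+A\to0$ describes particles that react at a finite rate $\lambda$, while the exact one-dimensional solutions require instantaneous reactions. We prove a three-term long-time expansion of the density for every $\lambda>0$ and every Poisson initial density. The law $(8\pi Dt)^{-1/2}$ is followed by $1/(\pi\lambda t)$ and by a term $t^{-3/2}\ln t$ with an explicit coefficient. The initial density enters only the remainder $O(t^{-3/2})$.

## I. INTRODUCTION

Coherent states turn the master equation of a reacting lattice gas into a field theory [2]. The basic example is pair annihilation on $\mathbb Z$. Each particle hops to each neighbour at rate $D$, and a site holding $n$ particles loses a pair at rate $\lambda n(n-1)$. The initial occupation numbers are independent Poisson variables of mean $\bar n$. The renormalization group predicts a leading behaviour of the density $\rho(t)$ that depends on neither $\lambda$ nor $\bar n$ [3].

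Beccaria, Allés and Farchioni [1] simulated this path integral with the complex Langevin algorithm. They reported the exponent $1/2$ and an amplitude about 10% below $(8\pi)^{-1/2}$, with a visible dependence on $\bar n$. To interpret such data one needs the corrections to the leading law.

For instantaneous reactions the density is known exactly [4,5], and all correlations are Pfaffians [6]; see [7] for recent developments. The equations behind these results do not close at finite rate. There are rigorous finite-rate results in high dimension [8] and field-theoretic corrections above two dimensions [9]. In one dimension the closest work we know uses closure approximations [10,11]. That of Zhong and ben-Avraham [11] produces a $1/t$ correction with an uncontrolled coefficient. We are not aware of an exact subleading coefficient for this problem at finite rate. Here we obtain two.

**Theorem.** *For all $D,\lambda,\bar n>0$, as $t\to\infty$,*

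$$
\rho(t)=\frac1{\sqrt{8\pi Dt}}+\frac1{\pi\lambda t}+\frac{(17\sqrt3-28)\sqrt D}{8\sqrt2\,\pi^{3/2}\lambda^2}\,\frac{\ln t}{t^{3/2}}+O(t^{-3/2}).\tag{1.1}
$$

Section II treats the solvable instantaneous reaction. Section III controls the deviation from it, which is caused by doubly occupied sites. Section IV proves (1.1), and Section V compares it with earlier work. The appendices contain the a priori bounds and one explicit integral.

## II. THE INSTANTANEOUS REACTION

We measure time in units of $1/D$. A given pair on one site then reacts at rate $\kappa$, and we set

$$\kappa=2\lambda/D,\qquad \ell=4/\kappa,\qquad r=(2\pi t)^{-1/2}.$$

Constants in $\lesssim$ and $O(\cdot)$ depend only on $\kappa$ and $\bar n$. In upper bounds every time variable $t$ is to be read as $1+t$. The small constant $\mu>0$ may decrease from line to line.

Let $p_t$ be the lattice heat kernel of $\partial_t=\Delta$. We use the standard bound $|\nabla^jp_t(x)|\lesssim t^{-(j+1)/2}e^{-|x|/\sqrt t}$. For $t\ge1$, replacing $\nabla^jp_t$ by the corresponding Gaussian derivative causes an error smaller than this bound by a factor $t^{-1/2}$.

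### A. Parity observables

Sites are integers and bonds are half-integers. Write the occupation number as $\eta_x=o_x+2q_x$ with $o_x\in\{0,1\}$, and put $\tilde q_a=q_{a-1/2}+q_{a+1/2}$. For an even list $Y$ of bonds, in which repeated bonds cancel in pairs, define

$$s_Y(x)=\prod_{a\in Y}\operatorname{sgn}(x-a),\qquad \sigma_Y=\prod_x s_Y(x)^{\eta_x}.$$

These are the spin products of the Glauber correspondence [5]. Their averages are obtained by replacing the projection state of the path integral with $\langle0|\exp\sum_x s_Y(x)\hat a_x$.

Let $|Y|$ be the number of sites with $s_Y=-1$. This is also the least total length of a pairing of $Y$. Our estimates carry the weight

$$w=w_t(Y)=e^{-\mu|Y|/\sqrt t}.$$

In quantities that also depend on two sites $b,c$, we replace $|Y|$ by $|Y|-|b-c|$ in $w$.

Let $F$ be a function of the parities, and let $F^a$ be $F$ with both parities next to $a$ flipped. Reactions preserve parities, so the generator acts as

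$$\mathcal LF=\mathcal L_0F+2\sum_a\tilde q_a(F^a-F),\qquad \mathcal L_0F=\sum_a(o_{a-1/2}+o_{a+1/2})(F^a-F).\tag{2.1}$$

The operator $\mathcal L_0$ generates the instantaneous reaction. It satisfies $\mathcal L_0\sigma_Y=\mathcal A\sigma_Y$, where $\mathcal A$ acts on $Y$ and generates bonds that hop at rate 1 in each direction and annihilate on meeting.

Write $\nabla_bf=f(b+\frac12)-f(b-\frac12)$. For sites $b<c$ define

$$h(b,c;Y)=o_bo_c\prod_{x\ne b,c}\big[s_Y(x)\operatorname{sgn}(x-b)\operatorname{sgn}(x-c)\big]^{o_x}=-\tfrac14s_Y(b)s_Y(c)\nabla_b\nabla_c\,\sigma_{Y,b,c}.\tag{2.2}$$

### B. Pfaffians

The first assertion below is known [6].

**Lemma 1.** *Start the instantaneous process from a fixed configuration or from independent fair parities. Let $n_t(a,a')$ be the antisymmetric solution of the free heat equation with $n_0(a,a')=\langle\sigma_{a,a'}\rangle_0-1$ for $a<a'$. For $y_1\le\dots\le y_{2m}$,*

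$$\langle\sigma_Y\rangle_t=\operatorname{Pf}[1+n_t(y_i,y_j)]_{i<j}.$$

*Moreover, $-4\langle h\rangle_t$ is the Pfaffian of this matrix bordered by two initial rows. Their mutual entry is $\nabla_b\nabla_cn_t(b,c)$, and their other entries are $\nabla_bn_t(b,y_j)$ and $\nabla_cn_t(c,y_j)$.*

*Proof.* Each entry solves the heat equation, and the Pfaffian reduces to a smaller one when $y_i=y_{i+1}$. Hence both sides of the first formula solve $\partial_t=\mathcal A$. They also agree at $t=0$.

Now insert $b\pm\frac12$ and $c\pm\frac12$ in the ordered list at the positions of $b$ and $c$. Moving these two rows to the front gives the sign $s_Y(b)s_Y(c)$. The differences in (2.2) remove the constant parts of their entries. ∎

The bordered Pfaffian is antisymmetric in $(b,c)\in\mathbb Z^2$ and solves $\partial_t=\Delta_b+\Delta_c+\mathcal A$. Differentiating at $t=0$ for an arbitrary configuration gives

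$$\mathcal L_0h=(\Delta_b+\Delta_c+\mathcal A)h,\qquad h(x,x;Y):=0.\tag{2.3}$$

For fair initial parities, call the two averages $\bar E(Y)$ and $\bar H(b,c;Y)$. For two bonds at distance $g$, write $\bar E=\varepsilon(g)$. Then

$$1-\varepsilon(1)=p_{2t}(0)+p_{2t}(1)=r+O(t^{-3/2}).$$

The heat kernel bounds show that first differences of $\bar H$ in $b$ or $c$ are $O(t^{-3/2}w)$.

The continuum counterparts of the entries are

$$e(g)=\operatorname{sgn}(g)\operatorname{erfc}\big(|g|/\sqrt{8t}\big),\qquad e'(g)=-re^{-g^2/8t},\qquad e''=\partial_ge'.$$

Let $\mathcal P(a;Y)$ be the Pfaffian of $[e(y_j-y_i)]$ bordered by the rows $-e'(y_j-a)$ and $e''(y_j-a)$, with mutual entry $-r/4t$. Subtracting the first border row of $\bar H$ from the second gives

$$\bar H(x,x+1;Y)=-\tfrac14\mathcal P(a;Y)+O(t^{-2}w),\qquad |x-a|\le2.\tag{2.4}$$

## III. THE REACTION AT FINITE RATE

### A. Equations of motion and a priori bounds

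Put $E(Y)=\langle\sigma_Y\rangle_t$ and $P(x;Y)=\langle q_x\sigma_Y\rangle_t$. Equation (2.1) gives the exact relation

$$\partial_tE=\mathcal AE-S,\qquad S(Y)=4\sum_{a\in Y}\langle\tilde q_a\sigma_Y\rangle.\tag{3.1}$$

Let $[x_1,\dots,x_k]$ be the number of ordered $k$-tuples of distinct particles at the sites $x_1,\dots,x_k$, which may coincide.

**Lemma 2.** *Let $Y$ have at most six bonds. Let $f$ depend on the occupation numbers of a bounded number of sites, with $|f|\le[x_1,\dots,x_k]$ and $k\le4$. Then $|\langle f\sigma_Y\rangle|\lesssim t^{-k/2}\,\Pi\,w$, where $\Pi$ is any applicable one of*

$$1,\qquad \frac{1+|x_1-x_2|}{t^{1/2}},\qquad \frac{(1+|x_1-x_2|)(1+|x_1-x_3|+|x_2-x_3|)^2}{t^{3/2}}.$$

The proof is in Appendix A. It also applies when $|f|$ is bounded by a sum of such counts. The corresponding exponents for instantaneous reactions appear in [12].

Call two particles on one site a *pair*. The cases used most often are these.

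| Particles present | Bound |
|---|---|
| a pair | $t^{-3/2}w$ |
| a pair and one more, at distance $d$ | $\min\{t^{-2},(1+d)^2t^{-3}\}\,w$ |
| a pair and two more | $t^{-5/2}w$ |

Moving a bond across a site $z$ multiplies $\sigma_Y$ by $1-2o_z$. Each difference in $Y$ therefore adds one particle.

**Lemma 3.** *If $Y$ has at most six bonds, then $|E-\bar E|\lesssim t^{-1/2}w$.*

*Proof.* Let $Y_\tau$ be the process generated by $\mathcal A$. The length $|Y_\tau|$ differs from $|Y|$ by at most the total displacement of the bonds. Hence

$$\mathbb E\,w_s(Y_\tau)\lesssim w_t(Y)\qquad(s,\tau\le t).\tag{3.2}$$

If $0<|Y_\tau|\le R$, two bonds that have never met lie within distance $R$. By the reflection principle this has probability $O(R^2/\tau)$, so $\mathbb E[w_s(Y_\tau);Y_\tau\ne\emptyset]\lesssim s/\tau$. Interpolating with (3.2) bounds this expectation by $\min\{1,(s/\tau)^{3/4}\}\,w_t(Y)$, up to a constant.

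Both $S$ and the initial value of $E-\bar E$ vanish at $Y=\emptyset$. They are $O(s^{-3/2}w_s)$ and $O(w_0)$, respectively. Duhamel's formula gives

$$|E-\bar E|\lesssim w\Big(t^{-3/4}+\int_0^ts^{-3/2}\min\{1,(s/(t-s))^{3/4}\}\,ds\Big)\lesssim t^{-1/2}w.\qquad∎$$

### B. The density of pairs

**Lemma 4.** *If $Y$ has at most four bonds, then*

$$\kappa P(x;Y)=\bar H(x-1,x;Y)+\bar H(x,x+1;Y)+O(t^{-2}w).$$

*Proof.* Set $H=\langle h\rangle$ for $b<c$, and $H(x,x;Y)=2P(x;Y)$. Let $\mathcal R$ generate two walkers killed at rate $\kappa$ when they coincide. Thus $\mathcal R=\Delta_b+\Delta_c$ for $b<c$, while

$$\mathcal RH(x,x)=2H(x-1,x)+2H(x,x+1)-(4+\kappa)H(x,x).$$

Define $J$ by $\partial_tH=(\mathcal R+\mathcal A)H+J$.

*Step 1: the source.* On the diagonal, $\mathcal R$ accounts exactly for the formation and loss of a pair when no third particle is near $x$. A bond of $Y$ away from $x$ contributes its part of $\mathcal A$, up to a term with a second pair. Bonds near $x$ contribute only terms with three nearby particles. Therefore

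$$J(x,x;Y)=O(t^{-5/2}w),\qquad J(x,x;\emptyset)=O(t^{-3}).\tag{3.3}$$

For $b<c$, use (2.3) and examine the terms $2\langle\tilde q_a(h^a-h)\rangle$ of (2.1).

- A bond $a$ adjacent to neither $b$ nor $c$ contributes only if $a\in Y$. It then gives $O(t^{-5/2}w)$.
- If $a=b+\frac12=c-\frac12$, the contribution is $H(b,b)+H(c,c)+O(t^{-3}w)$. This supplies the diagonal values required by $\mathcal R$.
- For any other $a=b\pm\frac12$, the flip reverses exactly one of the two terms of $\nabla_b$ in (2.2). If $a\notin Y$, the contribution is $\pm s_Y(b)s_Y(c)T(a,c)$, where $T(a,c)=\langle\tilde q_a\nabla_c\sigma_{Y,a,c}\rangle=O((1+|a-c|)^2t^{-3}w)$. If $a\in Y$, the same bound holds.

The bonds next to $c$ give an analogous function $T'$. Hence

$$J=s_Y(b)s_Y(c)(\nabla_bT+\nabla_cT')+O(t^{-5/2}w)+O\big((c-b)^2t^{-3}w\big)\mathbf 1_B,\tag{3.4}$$

where $B$ is the set on which $c=b+1$, or $b$ or $c$ is adjacent to a bond of $Y$.

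*Step 2: an exact solution.* We use the two-body Bethe ansatz device [13]. Put

$$\mathcal Nf=f(b-1,c)+f(b,c+1)-f(b+1,c)-f(b,c-1).$$

This operator commutes with $\Delta_b+\Delta_c$ and exchanges symmetric and antisymmetric functions. On the diagonal, $\mathcal R=\Delta_b+\Delta_c+\mathcal N-\kappa$.

Let $H^*=\bar H+\kappa^{-1}\mathcal N\bar H$. Then $(\mathcal N-\kappa)H^*=\kappa^{-1}(\mathcal N^2-\kappa^2)\bar H$ is antisymmetric and vanishes on the diagonal. So $\partial_tH^*=(\mathcal R+\mathcal A)H^*$ exactly. Since

$$\kappa H^*(x,x)=2\bar H(x-1,x)+2\bar H(x,x+1),$$

it remains to prove that $Z=H-H^*$ is $O(t^{-2}w)$ on the diagonal.

*Step 3: the absorbing problem.* On the time interval $[t/2,t]$, let $Z^0$ solve the equation of $Z$ for $b<c$, with the same initial data there but with zero values on the diagonal. The absorbing kernel from $(x,x+1)$ is

$$\Psi_\tau(b,c)=\mathbf 1_{b<c}\,[p_\tau(b-x)p_\tau(c-x-1)-p_\tau(b-x-1)p_\tau(c-x)].$$

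Put $\Psi^Y=s_Y(b)s_Y(c)\Psi$. In $\ell^1$ norm,

$$\|\Psi^Y_\tau\|\lesssim\tau^{-1/2},\qquad \|\nabla\Psi_\tau^Y\|+\|\mathbf 1_B\Psi_\tau\|\lesssim\tau^{-1},\qquad \|\nabla_b\nabla_c\Psi^Y_\tau\|\lesssim\tau^{-3/2}.\tag{3.5}$$

Indeed, the bracket is $O(\tau^{-3/2})$, gains $\tau^{-1/2}$ with each difference, and decays exponentially on the scale $\sqrt\tau$. It vanishes on the diagonal, and $s_Y$ jumps on a bounded number of lines. The exponential decay absorbs the dependence of $w$ on $b-c$. An extra factor $(c-b)^2$ costs a factor $\tau$.

The initial data are

$$-\tfrac14s_Y(b)s_Y(c)\nabla_b\nabla_c(E-\bar E)+O(t^{-3/2}w).$$

Apply Duhamel's formula and sum by parts in both the data and the source (3.4). Lemma 3, (3.2) and (3.5) give, at time $t/2+u$,

$$|Z^0(x,x+1)|\lesssim w\Big[t^{-1/2}u^{-3/2}+t^{-3/2}u^{-1/2}+\int_0^u(t^{-3}+\tau^{-1/2}t^{-5/2})\,d\tau\Big]\lesssim t^{-1/2}u^{-3/2}w.$$

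*Step 4: return to the diagonal.* The difference $Z-Z^0$ evolves under $\mathcal R+\mathcal A$. Its initial data and its source are supported on the diagonal, and have sizes $O(t^{-3/2}w)$ and $O(t^{-1/2}u^{-3/2}w)$.

A killed pair started on the diagonal is alive and on the diagonal at time $\tau$ with probability $O(\tau^{-3/2})$. To see this, split the time into thirds. Use the survival bound (A1) on the first third and, by symmetry of the kernel, on the last. Use the heat kernel bound for the relative coordinate on the middle third. Consequently

$$|Z(x,x)|\lesssim w\Big[t^{-3}+t^{-1/2}\int_0^{t/2}(t/2-u)^{-3/2}u^{-3/2}\,du\Big]\lesssim t^{-2}w.\qquad∎$$

Combining Lemma 4 with (2.4) gives

$$S(Y)=-\ell\sum_{a\in Y}\mathcal P(a;Y)+O(t^{-2}w).\tag{3.6}$$

## IV. EXPANSION OF THE DENSITY

### A. The 1/t term

For two bonds at distance $g$, write $E=C(g)$ and $S=S(g)$. Define

$$q=\langle q_0\rangle,\qquad \alpha=1-C(1),\qquad W=\sum_{g\ge1}gC(g),\qquad M=\sum_{g\ge1}gS(g).$$

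Then $\rho=\alpha/2+2q=\alpha/2+O(t^{-3/2})$. Equations (3.1) and (3.6) become

$$\partial_tC=2\Delta C-S,\quad C(0)=1,\qquad S=S_0+O(t^{-2}w),\quad S_0=2\ell r\Big(\frac e{4t}+e''\Big).$$

Using $ge'=-4te''$, one checks that

$$e_1=\ell\,(re+e'+rge')$$

satisfies $\partial_te_1=2\partial_g^2e_1-S_0$, with $e_1(0)=0$ and $\partial_ge_1(0)=-2\ell r^2$.

For $t\ge1$, the remainder $\delta C=C-\varepsilon-e_1$ therefore vanishes at $g=0$ and obeys

$$\partial_t\delta C=2\Delta\,\delta C-\delta S,\qquad \delta S=S-S_0+O(t^{-5/2}w)=O(t^{-2}w).$$

The absorbing kernel from $g=1$ is

$$k_\tau(g)=p_{2\tau}(g-1)-p_{2\tau}(g+1)=\frac{g\,p_{2\tau}(g)}{2\tau}.$$

In Duhamel's formula for $\delta C(1,t)$, the data at time 1 contribute $O(t^{-3/2})$. So do the times $s>t/2$, since $\sum_gk_\tau\lesssim\tau^{-1/2}$. For $s\le t/2$,

$$k_{t-s}(g)=\frac{g\,r(t)}{4t}+O\big(g(s+g^2)t^{-5/2}\big),$$

and the error again contributes $O(t^{-3/2})$. Finally, $\sum_ggS_0=3\ell r+O(t^{-3/2})$. We obtain

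$$\rho(t)=\frac r2+\ell r^2+\frac r{8t}\int_1^t\big(M(s)-3\ell r(s)\big)\,ds+O(t^{-3/2}),\qquad M=3\ell r+O(t^{-1}).\tag{4.1}$$

This proves the first two terms of (1.1). Since $\dot W=2-M$, it also gives

$$\alpha=r+2\ell r^2+O(t^{-3/2}\ln t),\qquad W=2t-6\ell tr+O(\ln t).\tag{4.2}$$

To find the logarithm we need $M$ to one more order, but only after integration in time. Write $f_1\simeq f_2$ when $\int_1^t(f_1-f_2)\,ds$ is bounded.

### B. A sum rule

For ordered bonds define the connected function

$$U=E-(C_{12}C_{34}-C_{13}C_{24}+C_{14}C_{23}),\qquad C_{ij}=C(x_j-x_i).$$

It vanishes when two bonds coincide. Extend it antisymmetrically, and in its arguments label the bonds by integers. Put

$$u=\sum_{j\ge1}jU(-1,0,1,j),\qquad \varphi_0=M-16qW.$$

**Lemma 5.** *We have*

$$\frac{4+\kappa}8\,\varphi_0\simeq\alpha-u,\qquad 16qW\simeq-\ell\dot\alpha W.$$

*Proof.* Let $Q(y)=P(0;\{\frac12,y\})$. Reflection symmetry and Lemma 2 show that $Q$ is even up to $O(t^{-3}w)$, and that

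$$S(g)=8[Q(g+\tfrac12)+Q(g-\tfrac12)]+O(t^{-3}w).$$

Thus $M\simeq8\sum_y|y|Q(y)$. By (3.3),

$$\partial_tQ=-(4+\kappa)Q+H(-1,0;\{\tfrac12,y\})+H(0,1;\{\tfrac12,y\})+\Delta_yQ+O(t^{-5/2}w).$$

Multiply by $|y|$ and sum. The left side becomes the derivative of a bounded function. The last two terms give $O(t^{-3/2})$.

The two $H$ terms give equal sums. This follows by reflection, because $h$ does not change when a bond of $Y$ crosses $b$ or $c$. The function $H_j=H(0,1;\{\frac12,\frac12+j\})$ is even in $j$, and $H_0=O(t^{-3/2})$. Hence

$$\frac{4+\kappa}8M\simeq4\sum_{j\ge1}jH_j.$$

For $j\ge1$, (2.2) gives

$$4H_j=C(j-1)+C(j+1)-C(j)-E(-1,0,1,j).$$

Since $4H_0=1-2C(1)+C(2)$, this equals

$$\alpha\,\Delta C(j)+4H_0C(j)-U(-1,0,1,j).$$

Therefore $4\sum_{j\ge1} jH_j=\alpha+4H_0W-u$.

The second part of (3.3) says that $\dot q=-(4+\kappa)q+2H_0+O(t^{-3})$. Integration by parts gives $\dot qW\simeq0$, so $4H_0W\simeq2(4+\kappa)qW$. This proves the first relation.

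The second follows from $\alpha=2\rho-4q$ and $\dot\rho=-2\kappa q+O(t^{-3})$. ∎

### C. The connected four point function

By (3.1), $\partial_tU=\Delta U-S^c$ on $\mathbb Z^4$. For ordered arguments,

$$S^c=S(Y)-\sum\pm(S_{ij}C_{kl}+C_{ij}S_{kl}),$$

where the sum runs over the three pairings with their Pfaffian signs.

Insert (3.6) and Lemma 3. In $\mathcal P(x_i;Y)$, consider the terms that pair two of the three rows located at $x_i$ with each other. They cancel against the subtracted products. The remaining terms form a determinant, and

$$S^c=-\ell K+O(t^{-2}w),\qquad K=\sum_{i=1}^4(-1)^{i-1}\det\big[e,e',e''\big](x_j-x_i)_{j\ne i}.\tag{4.3}$$

For $x=(x_1,x_2,x_3)$, define

$$\varphi(x)=\frac12\sum_yy\,S^c(x,y),\qquad \Phi(x)=\frac12\int y\,K(x,y)\,dy.$$

We work in the chamber $x_1<x_2<x_3$. Let $d(x)$ be the smaller gap, and put $\beta=(|x|+\sqrt t)e^{-\mu d(x)/\sqrt t}$. Since $|Y|\ge d(x)+\min_i|y-x_i|$, we have

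$$|\varphi|+|\Phi|\lesssim t^{-1}\beta,\qquad |\varphi+\ell\Phi|+|\nabla\Phi|\lesssim t^{-3/2}\beta.\tag{4.4}$$

These bounds allow for the jumps of $K$, of size $O(t^{-3/2}w)$, at $y=x_i$.

**Lemma 6.** *For $x$ in the chamber with $|x|\le\sqrt t$, we have $\varphi(x)=\varphi_0+O(|x|^2t^{-3/2})$.*

*Proof.* Put $R=|x|$. Take $y>R$, and write $S_i=S(y-x_i)$ and $C_i=C(y-x_i)$. We compute $S^c$ up to $O(R^2t^{-5/2}w)$.

In $4\langle\tilde q_{x_i}\sigma_Y\rangle$, telescope the factor belonging to the other two nearby bonds. Lemma 2 gives $S_i/2+O(R^3t^{-3}w)$.

For the term at $y$, use

$$\sigma_Y=\sigma_{x_1,y}-\sigma_{x_2,y}+\sigma_{x_3,y}+\sigma_{x_2,y}(1-\sigma_{x_1,x_2})(1-\sigma_{x_2,x_3}).$$

The last product telescopes into $O(R^2)$ terms, each containing two further particles. So the term at $y$ is $(S_1-S_2+S_3)/2$, and $S(Y)=S_1+S_3$ to the stated accuracy.

For $g\le2R$, Lemma 2 gives

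$$S(g)=16q+O(R^3t^{-3}),\qquad C(g)=1-\alpha g+O(R^3t^{-3/2}).$$

Consequently

$$S^c=S_2-16q(C_1-C_2+C_3)+\alpha\big[(x_2-x_1)S_3-(x_3-x_1)S_2+(x_3-x_2)S_1\big]+O(R^2t^{-5/2}w).$$

Lemma 2 also gives $|\nabla S|\lesssim t^{-2}w$, $|\Delta C|\lesssim t^{-1}w$ and $\alpha\lesssim t^{-1/2}$. With $\tilde x=x_1-x_2+x_3$, it follows that

$$S^c=\operatorname{sgn}(y-x_2)S(|y-x_2|)-16q\operatorname{sgn}(y-\tilde x)C(|y-\tilde x|)+O(R^2t^{-5/2}w).$$

Reflection gives the same formula for $y<-R$. Multiply by $y/2$ and sum. The range $|y|\le R$ contributes $O(R^2t^{-3/2})$ on either side, and the two explicit terms sum to $M-16qW$. ∎

The function $\Phi$ scales as $\Phi(x,t)=t^{-1/2}\Phi(x/\sqrt t,1)$. Taking the scaling limit of Lemma 6 with the help of (4.4), we find that $\Phi$ has a limit $\Phi_0$ at the vertex of the chamber, and that

$$\Phi(x)=\Phi_0+O(|x|^2t^{-3/2})\quad(|x|\le\sqrt t),\qquad \varphi_0=-\ell\Phi_0+O(t^{-1}).\tag{4.5}$$

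The function $\frac12\sum_yyU(x,y)$ solves the heat equation on $\mathbb Z^3$ with source $-\varphi$. Its value at $(-1,0,1)$ is $u$. The absorbing kernel of the chamber from that point is

$$G_\tau(x)=\det[p_\tau(x_i-j)]_{j=-1,0,1}=O(\tau^{-3}e^{-|x|/\sqrt\tau}).$$

Let $(\cdot,\cdot)$ denote summation over the chamber. Equation (4.4) gives

$$|(G_\tau,\varphi(s))|\lesssim s^{-1/2}\tau^{-3/2}.$$

For $\tau>s$ this uses the restriction to $d(x)\lesssim\sqrt s$ imposed by $\beta$. Likewise, the data at time 1 contribute $O(t^{-3/2})$ to $u(t)$.

Integrate Duhamel's formula in time and extend the $\tau$ integral to infinity. The extension costs $O\big(\int_1^ts^{-1/2}(t-s)^{-1/2}ds\big)=O(1)$. Thus

$$u\simeq-(G,\varphi),\qquad G=\int_0^\infty G_\tau\,d\tau.$$

The sum $(G,1)$ is the mean meeting time of three adjacent walkers. It equals $\frac12$, because $(x_2-x_1)(x_3-x_2)$ vanishes on the walls and has Laplacian $-2$.

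The heat kernel estimates give $G=G^c+O(|x|^{-5})$, where the continuum kernel $G^c$ is homogeneous of degree $-4$. Compare $(G,\varphi-\varphi_0)$ with $-\ell\int G^c(\Phi-\Phi_0)$ in two regions.

- For $|x|\le t^{1/4}$, both are $O(t^{-5/4})$ by Lemma 6 and (4.5).
- For $|x|>t^{1/4}$, (4.4) and (4.5) bound their difference by a constant times
$$\sum_x\big[|x|^{-4}(t^{-3/2}\beta+t^{-1})+|x|^{-5}|\Phi-\Phi_0|\big]\lesssim t^{-5/4}.$$
The strips along the walls add $O(t^{-3/2}\ln t)$.

Therefore

$$u\simeq-\frac{\varphi_0}2+\frac{\ell\,\Gamma}{2t},\qquad \Gamma=2t\int_{x_1<x_2<x_3}G^c(\Phi-\Phi_0)\,d^3x.\tag{4.6}$$

By scaling, $\Gamma$ is a pure number. Appendix B shows that

$$\Gamma=\frac{38-17\sqrt3}{4\pi}.\tag{4.7}$$

### D. Proof of the Theorem

Substituting (4.6) in Lemma 5 gives $\kappa\varphi_0/8\simeq\alpha-\ell\Gamma/2t$. Hence

$$M\simeq-\ell\dot\alpha W+2\ell\alpha-\ell^2\Gamma/t.$$

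Equations (4.1) and (4.2) give, up to bounded terms,

$$\alpha W=2tr,\qquad \int_1^t2\alpha=4tr+\frac{4\ell}{2\pi}\ln t,\qquad \int_1^t\alpha M=\frac{3\ell}{2\pi}\ln t.$$

Integrating $\dot\alpha W$ by parts, with $\dot W=2-M$, we find

$$\int_1^t(M-3\ell r)\,ds=\ell^2\Big(\frac5{2\pi}-\Gamma\Big)\ln t+O(1)=\ell^2\,\frac{17\sqrt3-28}{4\pi}\ln t+O(1).$$

Insert this in (4.1), replace $t$ by $Dt$, and use $\ell=2D/\lambda$. The result is (1.1). ∎

## V. RESULTS AND DISCUSSION

The effective amplitude studied in [1] satisfies

$$\rho(t)\sqrt{8\pi Dt}=1+\sqrt{\frac8\pi}\,\frac{D/\lambda}{\sqrt{Dt}}+O\Big(\frac{\ln t}t\Big).$$

It eventually lies above its limit for every initial density. In [1] the limit was estimated from the curve separating rising profiles from those that turn downward. The Theorem shows that every profile must turn downward in the end, so that separation is a feature of the observation window.

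For the ratio $D/\lambda=10$ quoted in [1], the second term falls below 10% of the first only when $Dt$ exceeds about $2.5\times10^4$. With the quoted parameters, the runs end at $Dt\approx0.04$, far from this regime.

The coupling in Appendix A transfers the Theorem to $A+A\to A$, with pair merging rate $2\lambda$. That density is twice (1.1), and begins

$$(2\pi Dt)^{-1/2}+\frac{\ell}{\pi Dt}.$$

Here $\ell$ is the length for which $|x_1-x_2|+\ell$ is harmonic for a reacting pair. The hard-core model of [11] has $\ell=(1-k)/k$, where $k$ is the reaction probability. In these variables, Eq. (17) of [11] approximates the second term by $\ell/(4Dt)$ and contains no logarithm. Our proof concerns the model without exclusion.

A shift of the time origin changes (1.1) at order $t^{-3/2}$. The three displayed terms are therefore all the terms that can be insensitive to the early history of the system.

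## VI. CONCLUSIONS

We have determined the density of the one-dimensional reaction $A+A\to0$ up to $O(t^{-3/2})$ at every finite reaction rate. The $1/t$ term comes from a single pair at the end of a parity interval. The logarithm also involves the connected four point function, which vanishes in the instantaneous reference process. The result does not address convergence of the complex Langevin algorithm, but it provides a test without adjustable parameters for simulations of this path integral.

## APPENDIX A: PROOF OF LEMMA 2

### 1. Coalescing particles

We use the standard thinning relation [4]. Let $\xi$ start from Poisson occupations of mean $2\bar n$, and let each pair on one site merge at rate $\kappa$. Give every initial particle a fair bit, and add bits modulo 2 on merging. The particles carrying bit 1 evolve as $\eta$. Given $\xi_t$, the bits are independent and fair.

Let $A$ consist of the sites with $s_Y=-1$ on which $f$ does not depend. The sign $\sigma_Y$ averages to zero unless $\xi_t(A)=0$. It therefore suffices to bound

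$$\big\langle[x_1,\dots,x_k]_\xi\,\mathbf 1\{\xi_t(A)=0\}\big\rangle.$$

Tagged lineages move as independent walks until the first merger among them. Call its time $\zeta$.

### 2. Survival

Decreasing $\kappa$ increases survival, so in this step we may assume $\ell\ge1$. For two walkers at distance $u$, the function $h_2=u+\ell$ is harmonic for the killed motion. For three walkers with gaps $u,v$, take

$$h_3=(u+\ell)(v+\ell)(u+v+2\ell).$$

The killed generator applied to $h_3$ gives $0$ if $u,v>0$. It gives $-2\ell^2$ if exactly one gap vanishes, and $6\ell(1-\ell)$ if both do. Both functions thus define supermartingales.

Let $\nu=1$ or $3$ be the degree of $h$. Distinguish whether all gaps exceed $\delta\sqrt t$ at time $2t$. This gives

$$\mathbb P(\zeta>2t)\le\frac{h(x)}{(\delta\sqrt t)^\nu}+O(\delta+t^{-1/2})\,\mathbb P(\zeta>t).$$

Choose $\delta$ small and iterate. With $\Pi$ as in Lemma 2,

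$$\mathbb P(\zeta>t)\lesssim\Pi.\tag{A1}$$

Next cut $[0,t]$ into the blocks $[2^{-j-1}t,2^{-j}t]$ and one initial block of bounded length. For $R\ge1$, consider survival together with a displacement exceeding $R\sqrt t\,2^{-j/4}$ in block $j$. By (A1) and the Markov property, this has probability $O(\Pi\,2^{3j/2}e^{-R2^{j/4}})$. Summing over $j$ gives

$$\mathbb P(\zeta>t,\ \text{some displacement exceeds }R\sqrt t)\lesssim\Pi e^{-\mu R}.\tag{A2}$$

### 3. Moments

Let $N_t=\sum_xe^{-|x|/\sqrt t}\xi_t(x)$. At time $t$, cut the line into cells of length $\lceil\delta\sqrt t\rceil$ and choose a leader in each occupied cell. By (A1), any other particle fails to merge with its leader by time $4t$ with probability $O(\delta+t^{-1/2})$.

Apply the Minkowski and Cauchy–Schwarz inequalities conditionally on $\xi_t$, and then use translation invariance. For each fixed $p$,

$$\|N_{4t}\|_p\lesssim\delta^{-1}+(\delta+t^{-1/2})^{1/2p}\|N_t\|_p,$$

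with a constant independent of $\delta$. At bounded times $\xi$ is dominated by independent walks. Taking $\delta$ small gives $\sup_{t\ge1}\|N_t\|_p<\infty$.

We also have

$$\mathbb P(\xi_t(I)=0)\lesssim e^{-\mu|I|/\sqrt t}\tag{A3}$$

for every interval $I$. Indeed, if $I$ is empty, either its middle third was initially empty, or the lineage of the leftmost particle there has moved by at least $|I|/3$.

### 4. The joint bound

The $k$ particles at time $t$ descend from $k$ particles at time $t/2$, at sites $z_i$, whose lineages do not merge. The killed kernel is symmetric, so we may reverse their paths. Apply (A2) to the first half of the reversed paths and the free kernel bound to the second half. The probability of the transition is at most a constant times

$$\Pi\,t^{-k/2}\exp\Big(-\mu\sum_i|z_i-x_i|/\sqrt t\Big).\tag{A4}$$

If one path must also have range at least $R\sqrt t$, we gain a factor $e^{-\mu R}$. For the free half, this follows by splitting it once more and bounding the kernel on the part that does not contain the large displacement.

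Summing (A4) against $\prod_i\xi_{t/2}(z_i)$ and using the moment bound proves the Lemma without the weight $w$.

If $|Y|$ is large, $A$ contains an interval $I$ with $|I|\gtrsim|Y|$. Suppose $I$ is empty at time $t$. There are two possibilities.

- Its middle third was empty at time $t/2$. Then (A3) and Cauchy–Schwarz supply the factor $w$.
- The lineage of the leftmost particle there has moved by at least $|I|/3$. This lineage can be realized as an independent walk until it joins a tagged lineage. Either that walk or a tagged lineage has range at least $|I|/6$, which again supplies $w$. ∎

## APPENDIX B: THE CONSTANT Γ

Take $t=\frac12$ and put $F(k)=e^{-k^2}$. The Fourier transforms of $e,e',e''$ are $2(1-F)/ik$, $-2F$ and $-2ikF$. On $k_1+\dots+k_4=0$, the transform of $K$ is therefore

$$8\det\big[1,\ (1-F)/k,\ F,\ kF\big]_{4\times4},$$

with row $j$ evaluated at $k_j$.

On antisymmetric functions, $G^c_\tau$ acts as $\partial_2\partial_3^2e^{\tau\Delta}$ evaluated at the origin. Its antisymmetrized symbol is $-iVe^{-\tau|k|^2}/6$, where

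$$V=(k_2-k_1)(k_3-k_1)(k_3-k_2),\qquad |k|^2=k_1^2+k_2^2+k_3^2.$$

Integration against $y$ acts as $i(\partial_{k_4}-\mathcal S/3)$ at $k_4=0$, with $\mathcal S=\partial_{k_1}+\partial_{k_2}+\partial_{k_3}$. This derivative annihilates $V$ and $|k|^2$ on the plane $k_1+k_2+k_3=0$.

Restrict the time integral in $G^c$ to $\tau>\delta$. The mass of $G_\tau^c$ is proportional to $\tau^{-3/2}$, so the subtraction of $\Phi_0$ removes exactly a multiple of $\delta^{-1/2}$. Thus $\Gamma$ is the constant term, as $\delta\to0$, of

$$\frac1{6\pi^2}\int dk_1dk_2\,\frac{V\mathcal M}{|k|^2}e^{-\delta|k|^2},$$

where

$$\mathcal M=\det\Big[1,F,kF-\frac{1-F}k\Big]-\frac13\mathcal S\det\Big[\frac{1-F}k,1-F,kF\Big].$$

Sorting by the number of Gaussian factors gives $\mathcal M=\mathcal M_3+\sum_{\rm cyc}(\mathcal M_2+\mathcal M_1)$, with

$$\mathcal M_3=-\frac{V|k|^2}{6(k_1k_2k_3)^2}F_1F_2F_3,$$

$$\mathcal M_2=(k_2-k_1)F_1F_2\Big[\frac53+\frac{2k_3^2-3}{3k_1k_2}+\frac13\Big(\frac1{k_1^2}+\frac1{k_2^2}-\frac1{k_3^2}\Big)\Big],$$

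$$\mathcal M_1=(k_3-k_2)F_1\Big[\frac{2k_1^2-4}{3k_2k_3}-\frac{k_1^2}{3(k_2k_3)^2}\Big].$$

The poles on the lines $k_j=0$ cancel in the sum. We may therefore integrate each term as a Hadamard finite part, removing thin symmetric cones about these lines. Let $I_j$ denote the contribution of one $\mathcal M_j$, without the prefactor $1/6\pi^2$.

**Three Gaussians.** In polar coordinates on the plane $k_1+k_2+k_3=0$,

$$dk_1dk_2=\frac{R\,dR\,d\theta}{\sqrt3},\qquad \frac{V^2}{(k_1k_2k_3)^2}=27\tan^23\theta.$$

The finite part of $\int_0^{2\pi}\tan^23\theta\,d\theta$ is $-2\pi$. Hence $I_3=3\sqrt3\,\pi/2$.

**Two Gaussians.** Use polar coordinates in $(k_1,k_2)$ and put $z=\sin2\theta$. The radial integral leaves

$$\frac14\,\frac{(1-z)(4+5z)}{2+z}\Big[3-\frac2{3z}+\frac4{3z^2}-\frac1{3(1+z)}\Big].$$

Four times this expression equals $-15z+38-72/(2+z)$, plus multiples of $1/z$, $1/z^2$ and $1/(1+z)$. These last three functions have zero finite-part average over $\theta$. The average of $1/(2+z)$ is $1/\sqrt3$. Hence $I_2=\frac\pi2(38-24\sqrt3)$.

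**One Gaussian.** Fix $k_1$ and put $y=k_2k_3$. Then

$$\frac{V(k_3-k_2)}{|k|^2}=\frac{(k_1^2-4y)(2k_1^2+y)}{2(k_1^2-y)}.$$

Multiplication by the bracket in $\mathcal M_1$ gives a term independent of $y$, multiples of $1/y$ and $1/y^2$, and

$$-\frac{3k_1^2(2k_1^2-5)}{2(k_1^2-y)}.$$

The term independent of $y$ contributes a multiple of $\delta^{-1/2}$ plus $O(\delta^{1/2})$. The finite-part integrals of $1/y$ and $1/y^2$ over $k_2$ tend to zero. Their coefficients are $O(k_1^2)$ and $O(k_1^4)$ at small $k_1$, so dominated convergence applies to the $k_1$ integral.

Finally, $\int dk_2/(k_1^2-y)=2\pi/(\sqrt3|k_1|)$. Therefore

$$I_1=-\sqrt3\,\pi\int|k_1|(2k_1^2-5)e^{-k_1^2}\,dk_1=3\sqrt3\,\pi.$$

Adding the three contributions,

$$\Gamma=\frac{I_3+3I_2+3I_1}{6\pi^2}=\frac{38-17\sqrt3}{4\pi}.$$
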